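\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
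\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Sharp regularity of limit sets]{Sharp regularity and rigidity of limit sets of Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $\alpha\in(1,2)$ we determine the irreducible projective Anosov representations whose limit set is a $C^\alpha$-submanifold. Apart from cocompact lattices in rank one groups, they are Veronese powers of hyperconvex representations, and the optimal $\alpha$ is given by eigenvalue data, is attained, and is smaller than $2$. The proof rests on a structure theorem for $C^1$ limit sets. This also settles a conjecture of Bogachev on $\Hb^{p,q}$-convex cocompact groups, which holds with exactly two families of exceptions.
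\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the limit set of a convex cocompact group of isometries of real hyperbolic space is a topological sphere, then it is either round or fractal \cite{Yue}. For the Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW} there is a third possibility. Hitchin representations, and groups dividing strictly convex domains \cite{Ben04}, can be deformed while their limit sets remain differentiable. This paper determines when an irreducible Anosov representation has a limit set with H\"older continuous tangent spaces, and with which exponent.

Let $\Gamma$ be a hyperbolic group whose boundary $\bG$ is a topological manifold of dimension $m-1\ge1$. Let $\rho:\Gamma\to\PGL_d(\Rb)$ be $P_1$-Anosov, with limit set $M=\xi^1_\rho(\bG)\subset\Pb(\Rb^d)$ (see Section~\ref{sec:anosov}). For $\alpha\in(1,2)$, we say that $M$ is $C^\alpha$ if it is a $C^1$-submanifold whose tangent space is an $(\alpha-1)$-H\"older function of the point. We call $\rho$ \emph{$m$-hyperconvex} if it is also $P_m$-Anosov and the sum
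\[
\xi^1_\rho(x)+\xi^1_\rho(z)+\xi_\rho^{d-m}(y)
\]
is direct whenever $x,y,z\in\bG$ are distinct. Writing $\lambda_1\ge\dots\ge\lambda_d$ for the moduli of eigenvalues, put
\[
\Es_m(\rho)=\inf\left\{\frac{\log(\lambda_1/\lambda_{m+1})(\rho(\gamma))}{\log(\lambda_1/\lambda_m)(\rho(\gamma))}\ :\ \lambda_1(\rho(\gamma))\neq\lambda_m(\rho(\gamma))\right\}.
\]
Our starting point is the following result.

\begin{theorem}[{Zhang--Zimmer \cite[Theorems 1.1, 1.9, 1.12, 1.14]{ZZ}}]\label{thm:ZZ} \
\begin{enumerate}
\item If $\rho$ is $m$-hyperconvex, then $M$ is $C^\alpha$ for some $\alpha>1$, and its tangent space at $\xi^1_\rho(x)$ is $\xi_\rho^m(x)$.
\item Conversely, if $M$ is $C^\alpha$, $\rho$ is irreducible, and either $m=2$ or $\bigwedge^m\rho$ is irreducible, then $\rho$ is $m$-hyperconvex.
\item If $\rho$ is irreducible and $m$-hyperconvex, then the supremum of the possible $\alpha$ is at least $\Es_m(\rho)$. Equality holds if each of the sums $\xi^1_\rho(x)+\xi^1_\rho(z)+\xi_\rho^{d-m}(y)$ is spanned by its intersection with $M$.
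\end{enumerate}
\end{theorem}

The $C^1$ version of (1) is due independently to Pozzetti--Sambarino--Wienhard \cite{PSW}. We will remove the hypothesis on $\bigwedge^m\rho$ from (2) and the spanning hypothesis from (3). Two constructions have to be taken into account. Let $\rho$ be irreducible, and let $G$ be the identity component of the Zariski closure of $\rho(\Gamma)$.

First, we say that $\rho$ is of \emph{lattice type} if $G$ has real rank one and $\rho(\Gamma)\cap G$ is cocompact in $G$. Then $M$ is a $G$-orbit, hence real analytic, although $\rho$ need not be $P_m$-Anosov \cite[Example 7.3]{ZZ}.

Second, a Veronese embedding $[u]\mapsto[u^k]$ changes the eigenvalues but not the regularity of the limit set. Undoing such an embedding, with $k$ as large as possible, produces an irreducible $P_1$-Anosov representation $\rho_0$ of $\Gamma$ which we call the \emph{primitive root} of $\rho$ (see Section~\ref{sec:root}). For instance, $\rho_0=\rho$ if $\rho$ is Zariski dense in $\PGL_d(\Rb)$.

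\begin{theorem}[see Sections \ref{sec:necessary} and \ref{sec:optimal}]\label{thm:main}
Suppose that $\bG$ is a topological manifold of dimension $m-1\geq1$, and that $\rho:\Gamma\to\PGL_d(\Rb)$ is irreducible, $P_1$-Anosov, and not of lattice type. For every $\alpha\in(1,2)$ the following are equivalent:
\begin{enumerate}
\item[($\dagger$)] $\rho_0$ is $m$-hyperconvex and $\alpha\le\Es_m(\rho_0)$;
\item[($\ddagger$)] $\xi^1_\rho(\bG)$ is a $C^\alpha$-submanifold of $\Pb(\Rb^d)$.
\end{enumerate}
Moreover, if $\rho_0$ is $m$-hyperconvex, then $1<\Es_m(\rho_0)<2$.
\end{theorem}

\begin{remark} \
\begin{enumerate}
\item In particular the optimal exponent is attained. For boundaries of divisible convex domains this was proved by Guichard \cite{Gui}; the estimates in \cite{ZZ} do not reach the endpoint.
\item We do not treat general reducible representations or the $\rho$-controlled sets of \cite{ZZ}. We also do not decide whether a $C^1$ limit set must be $C^\alpha$ for some $\alpha>1$.
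\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:rigid}
If the limit set of an irreducible $P_1$-Anosov representation is a submanifold of positive dimension which is $C^\alpha$ for all $\alpha<2$, then the representation is of lattice type.
\end{corollary}

For divisible convex domains, Corollary~\ref{cor:rigid} is due to Benoist \cite{Ben04}. Potrie--Sambarino \cite{PoS} proved rigidity for Hitchin representations with $C^\infty$ limit curve. Zimmer \cite{Zim} obtained eigenvalue identities from a $C^2$ limit set when $\rho$ is Hitchin or $\bigwedge^m\rho$ is irreducible. See \cite[Remark 1.6]{COZ} for results of Winter in rank one, and of Edwards--Lee--Oh for $C^r$ limit sets with $r$ depending on $G$.

The main step towards Theorem~\ref{thm:main} needs only one derivative.

\begin{theorem}[see Sections \ref{sec:tangent} and \ref{sec:nondeg}]\label{thm:structure}
Suppose that $\rho$ is irreducible, $P_1$-Anosov, and not of lattice type, and that its limit set is a $C^1$-submanifold of dimension $m-1\ge1$. Then $G$ is simple of real rank at least $m$, and there are simple restricted roots $a_1,\dots,a_{m-1}$ such that:
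\begin{enumerate}
\item they have multiplicity one and form, in this order, a Dynkin diagram of type $A_{m-1}$, which is joined to the other simple roots only at $a_{m-1}$;
\item the highest weight of $\rho_0$ is the fundamental weight of $a_1$;
\item the projective tangent spaces of the limit set of $\rho_0$ are contained in the $G$-orbit of that limit set.
\end{enumerate}
\end{theorem}

Canary--Oh--Zimmer \cite[Theorem 1.5]{COZ} showed, for a wider class of groups, that a $C^1$ limit set forces the stabilizer in $G$ of a limit point to be a maximal parabolic subgroup. For $2$-hyperconvex representations, Pozzetti--Sambarino \cite[Theorem C]{PS} proved that $G$ is simple and that the highest weight is a multiple of the fundamental weight of a root of multiplicity one.

Finally, we apply Theorem~\ref{thm:structure} to pseudo-hyperbolic spaces. Here irreducibility is not assumed.

\begin{theorem}[see Section \ref{sec:Hpq}]\label{thm:Hpq}
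Let $p>q\ge2$ and $\bG\cong\mathbb S^{p-1}$. Suppose that $\rho:\Gamma\to\PO(p,q)$ is $\Hb^{p,q-1}$-convex cocompact with $C^1$ limit set, and let $W$ be the span of the limit set. Then $\rho|_W$ is irreducible and of lattice type, and one of the following holds:
\begin{enumerate}
\item $W$ has signature $(p,1)$;
\item $p=8$, $W$ has signature $(8,6)$, and the rank one group is locally isomorphic to $\mathrm{Sp}(2,1)$;
\item $p=16$, $W$ has signature $(16,10)$, and the rank one group is $F_{4(-20)}$.
\end{enumerate}
Case (2) occurs for $q=6,7$, and case (3) occurs for $10\le q\le15$.
\end{theorem}

Glorieux--Monclair \cite{GM} proved that (1) holds when $q=2$. Bogachev \cite{Bog} proved it when $q=3$ or $p$ is odd, and conjectured it in general \cite[Conjecture 1.1]{Bog}. Thus the conjecture is true for all but eight pairs $(p,q)$, and for these it fails because of two classical representations.

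\subsection*{Methods}
The tangent spaces of a $C^1$ limit set lie in one closed $G$-orbit, so the limit set solves an invariant first order system. Such systems are familiar from the rigidity theory of complex Schubert varieties \cite{RT}, but here they cannot be differentiated. Instead we thicken the limit set to a hypersurface of $G$ whose conormals lie in a nilpotent orbit, follow its characteristics, and compare the outcome with transversality. The remaining arguments play contraction rates against Benoist's theorem on the limit cone, an idea we take from \cite{Ben04,Zim,COZ}. The use of the Abels--Margulis--Soifer theorem to attain an exponent follows Tsouvalas \cite{Tso}, who did this for the H\"older exponent of the limit map.

\section{Anosov representations}\label{sec:anosov}

\subsection{Singular values and limit maps}
Let $V=\Rb^d$. Eigenvalue moduli $\lambda_i$ and singular values $\mu_1\ge\dots\ge\mu_d$ of an element of $\PGL(V)$ are computed with a lift of determinant $\pm1$. By \cite{KLP,BPS}, $\rho$ is \emph{$P_k$-Anosov} if and only if $\log(\mu_k/\mu_{k+1})(\rho(\gamma))\ge c|\gamma|-C$ for some $c,C>0$, where $|\gamma|$ is the word length. In that case there are continuous equivariant embeddings $\xi^i=\xi^i_\rho:\bG\to\Gr_i(V)$, $i=k,d-k$. They send attracting fixed points to attracting fixed points, and $\xi^k(x)\oplus\xi^{d-k}(y)=V$ for $x\ne y$. If $\gamma_j^{-1}\to y\in\bG$, then the span of the $d-k$ least expanded singular directions of $\rho(\gamma_j)$ converges to $\xi^{d-k}(y)$; see \cite{BPS,GGKW}.

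Until Section~\ref{sec:Hpq}, $\Gamma$ is non-elementary and $\rho$ is irreducible and $P_1$-Anosov. We identify $\bG$ with $M$. The tangent space of an $(m-1)$-dimensional submanifold of $\Pb(V)$ is regarded as an element of $\Gr_m(V)$.

\begin{theorem}[{\cite{AMS,Ben97}, see \cite[Theorem 4.12]{GGKW}}]\label{thm:AMS}
There is $C\geq1$ such that for each $\gamma\in\Gamma$ some $\gamma'\in\Gamma$ satisfies $C^{-1}\le\lambda_i(\rho(\gamma'))/\mu_i(\rho(\gamma))\le C$ for all $i$.
\end{theorem}

Consequently, if $1<\alpha\le\Es_m(\rho)$, then there is $C>0$ such that
\begin{equation}\label{eq:AMS}
\frac{\mu_{m+1}}{\mu_m}(\rho(\gamma))\le C\Big(\frac{\mu_m}{\mu_1}(\rho(\gamma))\Big)^{\alpha-1}\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\subsection{The Zariski closure}
The group $G$ is semisimple without compact factors, and its Lie algebra $\fg\subset\mathfrak{sl}(V)$ acts irreducibly; see \cite[Lemma 2.19]{BCLS} and \cite[Lemma 5.12]{GW}. The group $\Gamma_0=\rho(\Gamma)\cap G$ has finite index in $\rho(\Gamma)$ and is Zariski dense in $G$.

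Fix a maximal compact subgroup $K$, a Cartan subspace $\fa$, and a set $\Delta$ of simple restricted roots. Let $\fn$ and $\fn^-$ be the sums of the positive and negative root spaces, with groups $N$ and $N^-$. Let $B$ be the minimal parabolic subgroup with Lie algebra $\fb=\fg_0\oplus\fn$, and let $w_0$ represent the longest element of the Weyl group. We write $\langle\cdot,\cdot\rangle$ and $\perp$ for the Killing form, $(\cdot,\cdot)$ for the inner product on $\fa^*$, and $\beta^\vee=2\beta/|\beta|^2$. Roots and weights are restricted ones unless stated otherwise.

The module $V$ is \emph{proximal}: the weight space of its highest weight $\chi$ is a line $o=[v]$. Let $P\supset B$ be the stabilizer of $o$, and let $X=G\cdot o$. Put $\Theta=\{a\in\Delta:(\chi,a)\ne0\}$. The \emph{height} of a root is the sum of its coefficients in the basis $\Delta$, and its \emph{level} is the sum of its coefficients on $\Theta$. Let $\Sigma_\Theta$ be the set of roots of positive level, and put
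\[
\fu=\bigoplus_{\beta\in\Sigma_\Theta}\fg_\beta,\qquad\fu^-=\bigoplus_{\beta\in\Sigma_\Theta}\fg_{-\beta}.
\]
Then $\fu$ is the nilradical of $\fp$, we have $\fg=\fp\oplus\fu^-$, and $z\mapsto\exp(z)o$ is a chart $\fu^-\to X$. Write $\fu^-_j$ for the sum of the $\fg_{-\beta}$ with $\beta$ of level $j$, and $\fu_x=\Ad(g)\fu$ for $x=go$.

We use two standard facts. The first follows from the representation theory of $\mathfrak{sl}_2$.
\begin{enumerate}
\item[(R1)] If $\beta$ is a root and $0\ne Z\in\fg_\beta$, then $\ad Z:\fg_{\beta'}\to\fg_{\beta+\beta'}$ is injective when $(\beta,\beta')<0$ and surjective when $(\beta,\beta')\ge0$. Hence $\fg_\beta$ is an irreducible $\fg_0$-module, and $[\fg_\beta,\fg_{\beta'}]\ne0$ when $\beta$, $\beta'$ and $\beta+\beta'$ are roots.
\item[(R2)] The simple root spaces generate $\fn$. Hence $\fu_1^-$ generates $\fu^-$, and each root in $\Sigma_\Theta\setminus\Theta$ is the sum of a root in $\Sigma_\Theta$ and a simple root.
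\end{enumerate}

\subsection{The limit set in the flag manifold}
Let $\lambda:G\to\fa$ be the Jordan projection. An element $\gamma$ is \emph{loxodromic} if $\lambda(\gamma)$ lies in the open Weyl chamber. Then $\gamma=gk_0\exp(\lambda(\gamma))g^{-1}$ with $k_0\in Z_K(\fa)$, and we call any such $g$ a \emph{frame} of $\gamma$. Equivalently, $gB$ and $gw_0B$ are the attracting and repelling flags of $\gamma$. The \emph{limit cone} $\Lc$ is the smallest closed cone containing $\lambda(\Gamma_0)$.

\begin{theorem}[Benoist \cite{Ben97}]\label{thm:Benoist}
The cone $\Lc$ is convex with non-empty interior. There is a unique minimal closed $\Gamma_0$-invariant set $\Lambda\subset G/B$. It contains the attracting flags of the loxodromic elements of $\Gamma_0$, and its non-empty open subsets are Zariski dense in $G/B$.
\end{theorem}

By minimality, $gB\mapsto go$ maps $\Lambda$ onto $M$. Put
\[
\Omega=\{g\in G: gB\in\Lambda,\ gw_0B\in\Lambda\}.
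\]
For an open cone $\Cc\subset\fa$, let $\Omega_\Cc\subset\Omega$ be the set of frames of loxodromic elements $\gamma\in\Gamma_0$ with $\lambda(\gamma)\in\Cc$.

\begin{observation}\label{obs:dense}
If $\Cc$ meets $\Lc$, then $\Omega_\Cc$ is dense in $\Omega$.
\end{observation}

\begin{proof}
The cone $\Cc$ meets the interior of $\Lc$, so it contains $\lambda(\gamma)$ for a loxodromic $\gamma\in\Gamma_0$, with attracting and repelling flags $F^\pm$. The pairs $(\eta F^+,\eta'F^-)$ with $\eta,\eta'\in\Gamma_0$ are dense in $\Lambda\times\Lambda$. Suppose such a pair is opposite, and put $\gamma_j=\eta\gamma^j\eta'^{-1}$. In each irreducible proximal representation, $\gamma_j/\lambda_1(\gamma)^j$ converges up to sign to a rank one map with non-zero trace. The highest weights of these representations include a multiple of each fundamental weight \cite{Tits}. So $\gamma_j$ is eventually loxodromic, its flags converge to $(\eta F^+,\eta'F^-)$, and $\lambda(\gamma_j)/j\to\lambda(\gamma)$.
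\end{proof}

\begin{observation}\label{obs:transverse}
If $x,y\in M$ are distinct, then $\fu_x\cap\fu_y=0$. Also, $M=X$ if and only if $\rho$ is of lattice type.
\end{observation}

\begin{proof}
Let $o^*$ be the $B$-invariant hyperplane of $V$, which is the sum of all weight spaces but the lowest. We have $\xi^{d-1}(go)=go^*$ when $gB$ is the attracting flag of a loxodromic element of $\Gamma_0$, hence for all $gB\in\Lambda$. Write $y=go$ with $gB\in\Lambda$. Since $x\not\subset go^*$, the Bruhat decomposition gives $x\in gNw_0o$, and we may assume $x=gw_0o$. Then $\fu_y\subset\Ad(g)\fn$ and $\fu_x\subset\Ad(g)\fn^-$.

If $M=X$, then $o$ is the only point of $X$ in $o^*$. So the Weyl orbit of $\chi$ has two elements, which must be $\pm\chi$. This orbit spans $\fa^*$ because $V$ is faithful, so $G$ has rank one. In rank one, $\Gamma_0$ is convex cocompact, and it is cocompact exactly when its limit set is $X$.
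\end{proof}

\subsection{The primitive root}\label{sec:root}
An irreducible proximal real $\fg$-module is determined by its highest weight, and its endomorphisms are real scalars. Let $k$ be the largest integer for which $\chi/k$ is the highest weight of such a module $V_0$. The automorphism of $\fg$ induced by $\rho(\gamma)$ can be corrected by an inner one so as to preserve $\fa$ and $\Delta$, and it then fixes $\chi$ and $\chi/k$. So it is induced by a unique element $\rho_0(\gamma)\in\PGL(V_0)$. This defines the \emph{primitive root} $\rho_0$. We call $\rho$ \emph{primitive} if $k=1$; thus $\rho_0$ is primitive.

If $v_0$ is a highest weight vector of $V_0$, then $v_0^k$ generates a copy of $V$ in $\Sym^kV_0$, on which $\Sym^k\rho_0$ acts as $\rho$. For suitable inner products, the function $\log(\mu_1/\mu_2)$ on $G$ is the same for $V$ and $V_0$: it is the smallest value of a root in $\Theta$ on the Cartan projection. So $\rho_0$ is $P_1$-Anosov, and the smooth embedding $[u]\mapsto[u^k]$ carries its limit set onto $M$. In particular the two limit sets have the same regularity.

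\begin{observation}\label{obs:fund}
If $\Theta=\{a\}$ and $\dim\fg_a=1$, then the highest weight $\omega$ of $V_0$ satisfies $(\omega,a^\vee)=1$.
\end{observation}

\begin{proof}
It suffices to realize $\omega=\chi/(\chi,a^\vee)$ by a proximal module. Extend $\fa$ to a Cartan subalgebra $\fa\oplus\mathfrak c$, where $\mathfrak c$ lies in the Lie algebra $\mathfrak m$ of $Z_K(\fa)$, and order the absolute roots compatibly. The absolute simple roots restrict to elements of $\Delta\cup\{0\}$. Exactly one restricts to $a$, and it vanishes on $\mathfrak c$ because $\fg_a$ is a real line. So $\omega$, extended by zero on $\mathfrak c$, is an absolute fundamental weight. A highest weight vector $v_0$ of the corresponding complex module is killed by $\mathfrak m\oplus\fn$. The real module $U(\fg)v_0=U(\fn^-)v_0$ is generated by its highest weight space $\Rb v_0$, so it is irreducible and proximal.
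\end{proof}

\section{Tangent spaces of differentiable limit sets}\label{sec:tangent}

In this section and the next, $M$ is a $C^1$-submanifold of dimension $n=m-1\ge1$, and $M\ne X$. The goal of this section is the following description of its tangent spaces.

\begin{proposition}\label{prop:string}
The set $\Theta$ consists of one root $a_1$, and $\fg$ is simple. There are simple roots $a_1,\dots,a_n$, forming a diagram of type $A_n$ joined to the other simple roots only at $a_n$, with the following properties. Put
\[
\beta_i=a_1+\dots+a_i,\qquad\ft=\bigoplus_{i=1}^n\fg_{-\beta_i},\qquad T=\Rb v\oplus\ft v,
\]
and let $D$ be the set of simple roots outside $\{a_1,\dots,a_n\}$ adjacent to $a_n$. Then:
\begin{enumerate}
\item $T_{go}M=gT$ whenever $gB\in\Lambda$;
\item $D\neq\emptyset$, and each root in $\Sigma_\Theta\setminus\{\beta_1,\dots,\beta_n\}$ is $\beta_n+b$ plus a possibly empty sum of simple roots, for some $b\in D$;
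\item $\dim\fg_{\beta_i}=1$ for all $i$.
\end{enumerate}
\end{proposition}

Here we prove everything except (3), with the length $n$ of the string replaced by some $h\ge1$. Part (3), which gives $h=n$, is proved in Section~\ref{sec:mult}.

\subsection{The tangent spaces lie in one orbit}
The next argument adapts the proof of \cite[Lemma 7.6]{ZZ}.

\begin{lemma}\label{lem:orbit}
There is a $B$-invariant $T\in\Gr_m(V)$ with $T_{go}M=gT$ for all $gB\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=\bigwedge^mT_xM$, and let $W\subset\bigwedge^mV$ be the span of these lines. By Zariski density $W$ is $G$-invariant. By Theorem~\ref{thm:Benoist} there is a loxodromic $\gamma\in\Gamma_0$ such that distinct weights of $W$ take distinct values on $\lambda(\gamma)$. Conjugating $K$, $\fa$ and $B$, we assume from now on that $1$ is a frame of $\gamma$.

Let $\pi$ be the projection of $W$ onto the weight space $W'$ whose weight is largest on $\lambda(\gamma)$. Then $W'$ is $B$-invariant, and a subsequence of $\gamma^j$ converges projectively to $\pi$. For every $x\in M$ other than the repelling point of $\gamma$ we have $\gamma^j\Phi(x)=\Phi(\gamma^jx)\to\Phi(o)$, so $\pi\Phi(x)\subset\Phi(o)$. These lines $\Phi(x)$ span $W$. Hence $W'=\Phi(o)$, and $T=T_oM$ is $B$-invariant. The set of $gB\in\Lambda$ with $T_{go}M=gT$ is closed, invariant and non-empty, so it equals $\Lambda$.
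\end{proof}

By (R1), $T=\Rb v\oplus\ft v$, where $\ft=\bigoplus_{\beta\in S}\fg_{-\beta}$ for a non-empty proper subset $S\subset\Sigma_\Theta$. The space $\fp\oplus\ft$ is $\fb$-invariant. Applying the Cartan involution to $(\fp\oplus\ft)^\perp$, we see that
\[
\fe=\bigoplus_{\beta\in\Sigma_\Theta\setminus S}\fg_{-\beta}
\]
is an ideal of $\fn^-$.

Let $\widehat M=\{g\in G:go\in M\}$, a $C^1$-submanifold of $G$ containing $1$. For $g\in\widehat M$, the plane $g^{-1}T_{go}M$ lies in the compact orbit $P\cdot T$, in which $(N^-\cap P)\cdot T$ is open. So for each $g\in\widehat M$ near $1$ there is $l\in N^-\cap P$ with
\begin{equation}\label{eq:tangent}
T_g\widehat M=g\cdot\Ad(l)(\fp\oplus\ft).
\end{equation}
Note that $\Ad(l)$ preserves $\fp$, $\fu$, each $\fu^-_j$, and every ideal of $\fn^-$.

\subsection{A hypersurface in the group}
Let $\nu$ be any root of minimal height in $\Sigma_\Theta\setminus S$, and let $0\ne\phi\in\fg_\nu$. The hyperplane $\fh=\fe\cap\phi^\perp$ of $\fe$ contains $[\fn^-,\fe]$. So it is an ideal of $\fn^-$, and
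\[
\phi^\perp=\fp\oplus\ft\oplus\fh .
\]
By \eqref{eq:tangent}, the product map $\widehat M\times\exp(\fh)\to G$ is an immersion near $(1,1)$. It embeds a neighborhood of $(1,1)$ as a $C^1$ hypersurface $Y\subset G$, and for $(g,\eta)$ in this neighborhood
\begin{equation}\label{eq:Y}
T_{g\eta}Y=g\cdot(\Ad(l)\phi)^\perp\cdot\eta .
\end{equation}

\begin{lemma}\label{lem:level}
The root $\nu$ has level one.
\end{lemma}

\begin{proof}
Otherwise $\fu^-_1+\fh\subset\phi^\perp$. For $Z\in\fu_1^-$ and $\eta\in\exp(\fh)$ we then have
\[
\Ad(\eta)Z\in\fu_1^-+\fh=\Ad(l)(\fu_1^-+\fh)\subset(\Ad(l)\phi)^\perp .
\]
So the left-invariant vector field $Z$ is tangent to $Y$. The flow of a smooth vector field tangent to a $C^1$-submanifold preserves it locally, so brackets of such fields are again tangent. By (R2), $\fu^-\subset T_1Y=\phi^\perp$, which is false.
\end{proof}

We need the method of characteristics for $C^1$ solutions. The next lemma is a variant of the results of Bony and Sj\"ostrand on normal sets \cite[Section 8.5]{Hor}. A proof is included in Appendix~\ref{app:HJ}.

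\begin{lemma}\label{lem:HJ}
Let $Y$ be a $C^1$-submanifold of a smooth manifold, with conormal bundle $N^*Y$. Let $\psi$ be a smooth function whose restriction to $Y$ has a strict local maximum at $y_0$. Let $\Hc$ be a smooth function, defined near $(y_0,d\psi(y_0))$ in the cotangent bundle, that vanishes on $N^*Y$. Then the Hamiltonian trajectory of $\Hc$ through $(y_0,d\psi(y_0))$ stays in $N^*Y$ for small times.
\end{lemma}

\begin{lemma}\label{lem:key}
For every $\beta\in S$, the difference $\nu-\beta$ is a positive root.
\end{lemma}

\begin{proof}
We first show that $\ad\phi$ is injective on $\ft$. Suppose $Z\in\ft$ and $[Z,\phi]=0$.

Identify $T^*G$ with $G\times\fg$ by right translations and the Killing form. By \eqref{eq:Y}, the conormal line of $Y$ at $g\eta$ is
\begin{equation}\label{eq:conormal}
\Rb\,\Ad(gl)\phi\subset\fu_{go}.
\end{equation}
So all non-zero conormals lie in the orbit $\Oc=\Rb^*\Ad(G)\phi$, which is an embedded submanifold of $\fg$ because the action is algebraic. Since $\phi\in[\fa,\phi]$, we have $T_\zeta\Oc=[\fg,\zeta]$ for $\zeta\in\Oc$.

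In local coordinates, take a point $y_1\notin Y$ close to $1$, and a point $y_0=g_0\eta_0$ of $Y$ nearest to it. Put $\psi(y)=-|y-y_1|^2-|y-y_0|^2$. Then $\psi|_Y$ has a strict local maximum at $y_0$, and $\zeta_0=d\psi(y_0)$ is a non-zero multiple of $\Ad(g_0l_0)\phi$, with $l_0$ as in \eqref{eq:tangent}. The vector $Z'=\Ad(g_0l_0)Z$ commutes with $\zeta_0$, so it is orthogonal to $T_{\zeta_0}\Oc$. Hence there is a smooth function $\varphi$ near $\zeta_0$ which vanishes on $\Oc$ and satisfies $d\varphi_{\zeta_0}=\langle Z',\cdot\rangle$. Put $\Hc(y,\zeta)=\varphi(\zeta)$.

The Hamiltonian $\langle Z',\zeta\rangle$ generates the lift to $T^*G$ of left translation by $\exp(tZ')$. Its trajectory through $(y_0,\zeta_0)$ is $(\exp(tZ')y_0,\zeta_0)$. Along this curve it has the same differential as $\Hc$, so the curve is also a trajectory of $\Hc$. By Lemma~\ref{lem:HJ}, for small $t$ the point $\exp(tZ')y_0=g_t\eta_t$ lies in $Y$, and $\zeta_0$ is conormal to $Y$ there. By \eqref{eq:conormal}, $\zeta_0\in\fu_{g_to}\cap\fu_{g_0o}$, so Observation~\ref{obs:transverse} gives $g_t\in g_0P$. Differentiating at $t=0$ yields $Z'\in\Ad(g_0)(\fp\oplus\fh)$. Thus $Z\in\ft\cap(\fp\oplus\fh)=0$.

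Now let $0\neq Z\in\fg_{-\beta}$. Since $[\fb,Z]\subset\fp\oplus\ft\subset\phi^\perp$, the non-zero vector $[Z,\phi]\in\fg_{\nu-\beta}$ lies in $\fb^\perp=\fn$.
\end{proof}

\subsection{The string of roots}
Let $h+1$ be the height of $\nu$. By Lemma~\ref{lem:key}, $S$ is exactly the set of roots in $\Sigma_\Theta$ of height at most $h$. Since $S\ne\emptyset$, we get $h\ge1$ and $\Theta\subset S$. So every element of $\Theta$ occurs in $\nu$, and Lemma~\ref{lem:level} gives $\Theta=\{a_1\}$. A simple ideal of $\fg$ not containing $\fg_{a_1}$ would kill $v$, and hence $V$. So $\fg$ is simple. The two lemmas also show that all roots in $S$ have level one.

\begin{lemma}\label{lem:abelian}
The sum of two elements of $S$, equal or not, is never a root.
\end{lemma}

\begin{proof}
View $M$ near $o$ as a submanifold of the group $\exp(\fu^-)$, with exponential coordinates $z=\sum z_j$, $z_j\in\fu_j^-$. By \eqref{eq:tangent}, the left Maurer--Cartan form restricted to $M$ takes values in $\fu_1^-$. So its $\fu_2^-$-component $dz_2-\frac12[z_1,dz_1]$ vanishes on $M$. By Stokes' theorem on small $C^1$ discs, the exterior derivative of this form vanishes on $M$ too. At $o$ this says $[\ft,\ft]=0$. Now apply (R1).
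\end{proof}

The rest is a statement about root systems, which we prove in Appendix~\ref{app:roots}.

\begin{lemma}\label{lem:roots}
Let $\Theta=\{a_1\}$, let $h\geq1$, and let $S$ be the set of roots in $\Sigma_\Theta$ of height at most $h$. Assume that
\begin{enumerate}
\item[(i)] no sum of two elements of $S$ is a root;
\item[(ii)] $\Sigma_\Theta$ contains roots of height $h+1$, each such root $\nu$ has level one, and $\nu-\beta$ is a positive root for all $\beta\in S$.
\end{enumerate}
Then $S=\{a_1+\dots+a_i:1\le i\le h\}$, where $a_1,\dots,a_h$ form a diagram of type $A_h$ joined to the other simple roots only at $a_h$. The roots of height $h+1$ in $\Sigma_\Theta$ are the sums $a_1+\dots+a_h+b$, where $b\notin\{a_1,\dots,a_h\}$ is a simple root adjacent to $a_h$.
\end{lemma}

Together with (R2), this proves Proposition~\ref{prop:string} apart from (3), with $h$ in place of $n$.

\section{Non-degeneracy in the fastest direction}\label{sec:nondeg}

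Fix $b\in D$, and put $\beta=\beta_h$ and $\nu=\beta+b$. A loxodromic element contracts $\fg_{-\beta}$ faster than the other root spaces in $\ft$. We show that $M$ bends towards $\fg_{-\nu}$ along this direction. This replaces the spanning hypothesis of Theorem~\ref{thm:ZZ}.

\subsection{The limit set as a graph}
For $g\in\Omega$, the manifold $g^{-1}M$ agrees near $o$ with
\[
\{\exp(u+f_g(u))o:u\in U\},
\]
where $U\subset\ft$ is a ball about $0$, and $f_g:U\to\fe$ is $C^1$ with $f_g(0)=0$ and $Df_g(0)=0$. By the implicit function theorem, $U$ can be chosen locally independent of $g$, and then $f_g$ depends continuously on $g$ in the $C^1$ topology. Let $F_g$ be the $\fg_{-\nu}$-component of $f_g$, and put
\[
w_g(u)=DF_g(u)|_{\fg_{-\beta}}\in\Hom(\fg_{-\beta},\fg_{-\nu}).
\]
We also regard $w_g$ as a function on a neighborhood of $go$ in $M$. Let $\ell:N^-\to\fg_{-b}$ be the $\fg_{-b}$-component of the logarithm. It is a homomorphism because $b$ is simple.

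\begin{observation}\label{obs:slope}
Let $x\in M$ be in the domain of $w_g$. If $(x,T_xM)=g\sigma\cdot(o,T)$ with $\sigma\in N^-$, then $w_g(x)=\ad\ell(\sigma)|_{\fg_{-\beta}}$. Such a $\sigma$ exists for all $x$ near $go$.
\end{observation}

\begin{proof}
Write $\sigma=\exp(z)l$ with $z\in\fu^-$ and $l\in N^-\cap P$, so that $\ell(\sigma)=\ell(l)$. The homomorphism $\exp(\fu^-)\to\fu_1^-$ maps the tangent space of $g^{-1}M$ at $\exp(z)o$ onto $\Ad(l)\ft$. So $\Ad(l)\ft$ is the graph of the $\fu_1^-$-component of $Df_g$. For $Z\in\fg_{-\beta}$, the vector $\Ad(l)Z$ has $\ft$-component $Z$ and $\fg_{-\nu}$-component $[\ell(l),Z]$. This gives the formula. The last claim holds because $N^-\cdot(o,T)$ is open in the compact orbit $G\cdot(o,T)$.
\end{proof}

Since $(\beta,b)<0$, (R1) shows that
\begin{equation}\label{eq:inj}
\ad Z:\fg_{-\beta}\to\fg_{-\nu}\text{ is injective for all non-zero }Z\in\fg_{-b}.
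\end{equation}

Suppose that $g$ is a frame of $\gamma\in\Gamma_0$, and let $A=\Ad(g^{-1}\gamma g)$. For a $K$-invariant norm, $A$ acts on each root space $\fg_{-\delta}$ as a similarity of ratio $e^{-\delta(\lambda(\gamma))}$. Since $\gamma$ preserves $M$, for all large $j$ we have
\begin{equation}\label{eq:scaling}
F_g(A^ju)=A^jF_g(u),\qquad w_g(A^ju)=A^jw_g(u)A^{-j}\qquad(u\in U).
\end{equation}
Conjugation by $A$ is a similarity of $\Hom(\fg_{-\beta},\fg_{-\nu})$ of ratio $e^{-b(\lambda(\gamma))}$.

\subsection{The key non-degeneracy statement}
Call $g\in\Omega$ \emph{$r$-flat} if, on some neighborhood of $0$, the map $F_g$ is a polynomial of degree at most $r$ along every translate of $\fg_{-\beta}$.

\begin{proposition}\label{prop:nondeg}
For every $r\geq1$ and every open cone $\Cc$ meeting $\Lc$, some $g\in\Omega_\Cc$ is not $r$-flat.
\end{proposition}

\begin{proof}
Suppose that all $g\in\Omega_\Cc$ are $r$-flat. By Theorem~\ref{thm:Benoist} we may shrink $\Cc$ so that it misses the hyperplanes $\{b=\beta_i\}$. By \eqref{eq:scaling}, for $g\in\Omega_\Cc$ the polynomial property holds on all of $U$. By Observation~\ref{obs:dense} and continuity, it then holds for all $g\in\Omega$.

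Polynomial interpolation expresses $w_g(u)$, for small $u$, as a fixed linear function of finitely many values $F_g(u+z_i)$ with $z_i\in\fg_{-\beta}$ fixed. Therefore $w_g$ is $C^1$ near $0$, and $Dw_g(0)$ depends continuously on $g\in\Omega$. If $g\in\Omega_\Cc$ is a frame of $\gamma$, then \eqref{eq:scaling} gives
\[
e^{-j\beta_i(\lambda(\gamma))}\norm{Dw_g(0)|_{\fg_{-\beta_i}}}=e^{-jb(\lambda(\gamma))}\norm{Dw_g(0)|_{\fg_{-\beta_i}}},
\]
so $Dw_g(0)=0$. By density, $Dw_g(0)=0$ for all $g\in\Omega$.

Now fix $g\in\Omega$. Let $\sigma\in N^-$ be such that $g\sigma B\in\Lambda$ and $x=g\sigma o$ is near $go$. Then $g\sigma\in\Omega$. By Observation~\ref{obs:slope}, the functions $w_g$ and $w_{g\sigma}$ differ by a constant near $x$. So the derivative of $w_g$ vanishes at $x$. Such points $x$ are dense near $go$, because $\Lambda\cap gN^-B/B$ is dense in $\Lambda$ by Theorem~\ref{thm:Benoist}. Thus $w_g$ is constant, hence zero, near $go$.

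By Observation~\ref{obs:slope} and \eqref{eq:inj}, $\ell(\sigma)=0$ for all $\sigma\in N^-$ near $1$ with $g\sigma B\in\Lambda$. So a non-empty open subset of $\Lambda$ is not Zariski dense, which is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:structure}}\label{sec:mult}
We first finish the proof of Proposition~\ref{prop:string}.

\begin{lemma}\label{lem:mult}
The roots $a_i$ and $\beta_i$ have multiplicity one. In particular $h=n$.
\end{lemma}

\begin{proof}
These roots are conjugate under the Weyl group, so it is enough to consider $\beta$. Suppose $\dim\fg_\beta\ge2$. By \eqref{eq:inj}, the subspace $\ad(\fg_{-b})$ of $\Hom(\fg_{-\beta},\fg_{-\nu})$ contains no map of rank one. Let $\Pi$ be the projection onto its orthogonal complement. Then the constant coefficient operator $LF=\Pi(DF)$, acting on maps $F:\fg_{-\beta}\to\fg_{-\nu}$, has injective symbol, so $L^*L$ is elliptic.

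By Observation~\ref{obs:slope}, near $0$ the restriction of $F_g$ to each translate of $\fg_{-\beta}$ solves $LF=0$. By interior elliptic estimates, the derivatives $D^s_\beta F_g$ of any order $s$ along $\fg_{-\beta}$ exist and are bounded near $0$. If $g$ is a frame of $\gamma$, then \eqref{eq:scaling} gives
\[
\norm{D_\beta^{r+1}F_g(u)}=e^{j(\nu-(r+1)\beta)(\lambda(\gamma))}\norm{D_\beta^{r+1}F_g(A^ju)}.
\]
For large $r$ the cone $\Cc=\{\nu<(r+1)\beta\}$ meets $\Lc$. Letting $j\to\infty$ shows that every $g\in\Omega_\Cc$ is $r$-flat, contrary to Proposition~\ref{prop:nondeg}.
\end{proof}

Proposition~\ref{prop:string} and Observation~\ref{obs:fund} give all of Theorem~\ref{thm:structure} except part (3). That part is contained in the next lemma.

\begin{lemma}\label{lem:weights}
Suppose that $\rho$ is primitive. Then $\Pb(T)\subset X$, and for $\gamma\in\Gamma_0$,
\begin{equation}\label{eq:eigen}
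\log\frac{\lambda_1}{\lambda_m}(\gamma)=\beta(\lambda(\gamma)),\qquad\log\frac{\lambda_m}{\lambda_{m+1}}(\gamma)=\min_{b\in D}b(\lambda(\gamma)).
\end{equation}
If $g$ is a frame of $\gamma$, then $gT$ is the attracting $m$-plane of $\gamma$.
\end{lemma}

\begin{proof}
We have $(\chi,\beta_i)=|a_1|^2/2$ and $|\beta_i+\beta_j|^2\ge3|a_1|^2$. So $|\chi-\beta_i-\beta_j|>|\chi|$, and $\chi-\beta_i-\beta_j$ is not a weight. Thus $\ft\ft v=0$, and $\exp(\ft)o$ is dense in $\Pb(T)$.

By the Poincar\'e--Birkhoff--Witt theorem, $V=U(\fe)U(\ft)v=T+\fe V$. The weights of $T$ are $\chi,\chi-\beta_1,\dots,\chi-\beta_n$, each with multiplicity one. On the Weyl chamber, each weight of $\fe V$ is at most $\chi-\beta-b$ for some $b\in D$. Each $\chi-\beta-b$ does occur, because no non-zero element of $\fu^-$ kills $v$. This identifies the $m+1$ largest eigenvalue moduli.
\end{proof}

\section{Necessary conditions for H\"older regularity}\label{sec:necessary}

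In this section we prove that ($\ddagger$) implies ($\dagger$) in Theorem~\ref{thm:main}. By Section~\ref{sec:root}, it is enough to prove the following.

\begin{theorem}\label{thm:necessary}
Suppose that $\rho$ is primitive and not of lattice type, and that $M$ is a $C^\alpha$-submanifold of dimension $m-1\geq1$, where $\alpha\in(1,2)$. Then $\alpha\le\Es_m(\rho)$ and $\rho$ is $m$-hyperconvex.
\end{theorem}

\begin{proof}
Fix $b\in D$, and let $\Cc=\{b<(\alpha-1)\beta\}$. Let $g\in\Omega_\Cc$ be a frame of $\gamma$. The function $w_g$ is $(\alpha-1)$-H\"older near $0$. So if $u-u'\in\fg_{-\beta}$, then by \eqref{eq:scaling}
\[
\norm{w_g(u)-w_g(u')}=e^{jb(\lambda(\gamma))}\norm{w_g(A^ju)-w_g(A^ju')}\le Ce^{j(b-(\alpha-1)\beta)(\lambda(\gamma))}\longrightarrow0 .
\]
Thus every $g\in\Omega_\Cc$ is $1$-flat. By Proposition~\ref{prop:nondeg}, $\Cc$ misses $\Lc$. Since this holds for all $b\in D$, and every element of $\rho(\Gamma)$ has a power in $\Gamma_0$, \eqref{eq:eigen} gives $\alpha\le\Es_m(\rho)$.

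Now \eqref{eq:AMS} and $\mu_m\le\mu_2$ show that $\rho$ is $P_m$-Anosov. By Lemma~\ref{lem:weights}, $\xi^m(x)=T_xM$ when $x$ is the attracting point of a loxodromic element, hence for all $x\in M$.

We conclude in the manner of \cite[Lemma 7.4]{ZZ}. Let $x,y,z\in M$ be distinct. Since $y$ is a conical limit point, there are $\gamma_j\in\Gamma$ and $x'\neq y'$ with $\gamma_jx,\gamma_jz\to x'$ and $\gamma_jy\to y'$. As $M$ is $C^1$, a subsequence of the planes $\xi^1(\gamma_jx)+\xi^1(\gamma_jz)$ converges to a plane in $\xi^m(x')$, which meets $\xi^{d-m}(y')$ trivially. So $\xi^1(\gamma_jx)+\xi^1(\gamma_jz)+\xi^{d-m}(\gamma_jy)$ is direct for some $j$, and equivariance finishes the proof.
\end{proof}

\section{Optimal regularity}\label{sec:optimal}

In this section $\bG$ is an $(m-1)$-manifold and $\rho$ is irreducible and $m$-hyperconvex. By Theorem~\ref{thm:ZZ}(1), $M$ is $C^1$ and $T_xM=\xi^m(x)$. Distances and the volume on $M$ come from the standard Riemannian metrics on $\Pb(V)$ and $\Gr_m(V)$. The constants in $\lesssim$ and $\asymp$ do not depend on points or group elements. We prove two propositions and then deduce Theorem~\ref{thm:main}.

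\begin{proposition}\label{prop:endpoint}
If $1<\alpha\le\Es_m(\rho)$, then $d(\xi^m(x),\xi^m(z))\lesssim d(x,z)^{\alpha-1}$ for all $x,z\in M$.
\end{proposition}

\begin{proposition}\label{prop:two}
If $\Es_m(\rho)\ge2$, then $\lambda_m^2=\lambda_1\lambda_{m+1}$ on $\rho(\Gamma)$.
\end{proposition}

\subsection{Estimates on shadows}
Let $\Sh(\gamma)\subset M$ be the set of endpoints of geodesic rays from the identity that pass within distance $R$ of $\gamma$ in a Cayley graph. Put $Q_\gamma=\gamma^{-1}\Sh(\gamma)$. For a fixed large $R$, the following are standard consequences of hyperbolicity.
\begin{enumerate}
\item[(S1)] If $\gamma_j^{-1}\to y$, $x_j\in Q_{\gamma_j}$ and $x_j\to x$, then $x\ne y$.
\item[(S2)] Each $Q_\gamma$ contains a ball of $M$ of a fixed radius.
\item[(S3)] The sets $\Sh(\gamma)$ with $|\gamma|=j$ cover $M$ with multiplicity bounded independently of $j$, and their diameters tend to $0$ as $j\to\infty$.
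\item[(S4)] For $x\ne z$ there is $\gamma$ with $x,z\in\Sh(\gamma)$ and $d(\gamma^{-1}x,\gamma^{-1}z)\gtrsim1$.
\end{enumerate}

\begin{observation}\label{obs:shadow}
Let $x\in Q_\gamma$ and $\mu_i=\mu_i(\rho(\gamma))$.
\begin{enumerate}
\item The singular values of the derivative of $\gamma:M\to M$ at $x$ are comparable to $\mu_2/\mu_1,\dots,\mu_m/\mu_1$.
\item The derivative of $\rho(\gamma)$ on $\Gr_m(V)$ at $\xi^m(x)$ has norm $\lesssim\mu_{m+1}/\mu_m$.
\item The diameter of $\xi^m(\Sh(\gamma))$ is $\lesssim\mu_{m+1}/\mu_m$.
\item If $z\in Q_\gamma$ and $d(x,z)\gtrsim1$, then $d(\gamma x,\gamma z)\gtrsim\mu_m/\mu_1$.
\end{enumerate}
\end{observation}

\begin{proof}
We may ignore finitely many $\gamma$. Write $\rho(\gamma)=k\mu k'$ with $k,k'$ orthogonal and $\mu=\mathrm{diag}(\mu_i)$. Let $E_i$ be the span of the first $i$ basis vectors. By (S1), compactness, and the convergence of singular directions recalled in Section~\ref{sec:anosov}, $k'\xi^i(x)$ is uniformly transverse to $E_i^\perp$ for $i=1,m$. So $k'(\xi^1(x),\xi^m(x))=\sigma(E_1,E_m)$ for a bounded lower triangular unipotent matrix $\sigma$. Then $\sigma'=\mu\sigma\mu^{-1}$ is bounded too, and $\rho(\gamma)=(k\sigma')\mu(\sigma^{-1}k')$. This reduces (1) and (2) to the action of $\mu$ at $(E_1,E_m)$, where they are clear. Also $\xi^m(\gamma x)=k\sigma'E_m$ is at distance $\lesssim\mu_{m+1}/\mu_m$ from $kE_m$, which gives (3).

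In (4), hyperconvexity and the same compactness argument show that the plane $k'(x+z)$ makes an angle $\gtrsim1$ with $E_m^\perp$. So $\rho(\gamma)$ stretches all vectors of $x+z$ by a factor $\gtrsim\mu_m$, and it stretches $x$ by a factor $\gtrsim\mu_1$. It therefore multiplies areas in $x+z$ by a factor $\gtrsim\mu_1\mu_m$. Hence $d(\gamma x,\gamma z)\gtrsim\mu_1\mu_m/\mu_1^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:endpoint}]
Choose $\gamma$ as in (S4). By Observation~\ref{obs:shadow} and \eqref{eq:AMS},
\[
d(\xi^m(x),\xi^m(z))\lesssim\frac{\mu_{m+1}}{\mu_m}\lesssim\Big(\frac{\mu_m}{\mu_1}\Big)^{\alpha-1}\lesssim d(x,z)^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{prop:two}}
By Proposition~\ref{prop:endpoint}, $\xi^m:M\to\Gr_m(V)$ is Lipschitz. Let $\kappa$ be the norm of its derivative, a bounded function defined almost everywhere. Put $\tau(\gamma)=(\mu_1\mu_{m+1}/\mu_m^2)(\rho(\gamma))$. Then $\tau\lesssim1$ by \eqref{eq:AMS}. Differentiating $\xi^m\circ\gamma=\rho(\gamma)\circ\xi^m$ and using Observation~\ref{obs:shadow} gives
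\begin{equation}\label{eq:kappa}
\kappa(\gamma x)\lesssim\tau(\gamma)\kappa(x)\qquad\text{for almost all }x\in Q_\gamma .
\end{equation}

We claim that $\kappa$ is essentially bounded below by a positive constant. Since $\xi^m$ is not locally constant, there are $c>0$ and a compact set $E\subset M$ of positive volume on which $\kappa\ge c$. Given $\epsilon>0$, choose an open set $O\supset E$ with $\vol(O\setminus E)\le\epsilon\vol(E)$. By (S3), for large $j$ the shadows with $|\gamma|=j$ that meet $E$ lie in $O$ and cover $E$ with bounded multiplicity. So one of them satisfies $\vol(\Sh(\gamma)\setminus E)\lesssim\epsilon\vol(\Sh(\gamma))$. By Observation~\ref{obs:shadow}(1), the Jacobian of $\gamma$ is constant on $Q_\gamma$ up to a bounded factor. Hence $\vol(Q_\gamma\setminus\gamma^{-1}E)\lesssim\epsilon$.

By \eqref{eq:kappa}, $\kappa\ge c'$ almost everywhere on $Q_\gamma\cap\gamma^{-1}E$, where $c'>0$ does not depend on $\epsilon$. By (S2), along some sequence $\epsilon\to0$ the sets $Q_\gamma$ contain a common ball. On this ball $\kappa\ge c'$ almost everywhere. Finitely many translates of the ball cover $M$, and the claim follows.

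Now \eqref{eq:kappa} and (S2) give $\tau\gtrsim1$, so $\tau\asymp1$ on $\Gamma$. Since $\tau(\gamma^j)^{1/j}$ converges to $(\lambda_1\lambda_{m+1}/\lambda_m^2)(\rho(\gamma))$, the proposition follows.\qed

\subsection{The proof of Theorem \ref{thm:main}}
We may assume $\rho=\rho_0$. Theorem~\ref{thm:necessary} shows that ($\ddagger$) implies ($\dagger$), and Proposition~\ref{prop:endpoint} gives the converse.

Suppose that $\rho$ is $m$-hyperconvex. Then $\log(\mu_m/\mu_{m+1})$ grows at least linearly in word length, and $\log(\mu_1/\mu_m)$ at most linearly. Passing to powers gives $\Es_m(\rho)>1$. If $\Es_m(\rho)\ge2$, then by Proposition~\ref{prop:two} and \eqref{eq:eigen}, $\Lc$ lies in the union of the hyperplanes $\{b=\beta\}$, $b\in D$. This contradicts Theorem~\ref{thm:Benoist}.\qed

\section{Pseudo-hyperbolic convex cocompact groups}\label{sec:Hpq}

In this section we prove Theorem~\ref{thm:Hpq}. Here $\perp$ refers to the form on $\Rb^{p,q}$.

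\subsection{Preliminaries}
By \cite[Theorem 1.24]{DGK}, a representation into $\PO(p,q)$ is $\Hb^{p,q-1}$-convex cocompact if and only if it is $P_1$-Anosov and its limit set $M$ is \emph{negative}. This means that $M$ has a lift to the isotropic cone on which distinct points pair negatively. If $\bG\cong\mathbb S^{p-1}$, the lift can be taken to be the graph of a strictly distance decreasing map $\varphi:\mathbb S^{p-1}\to\mathbb S^{q-1}$ \cite[Lemma 3.3 and Corollary 3.4]{BK}. A reduction like the following one also appears in \cite{Bog}.

\begin{observation}
The span $W$ of $M$ has signature $(p,q')$ with $q'\le q$, and $\rho|_W$ is irreducible and $P_1$-Anosov.
\end{observation}

\begin{proof}
Let $(u,w)\in W^\perp\subset\Rb^p\times\Rb^q$ with $|u|=1$. Then $w\cdot\varphi(\pm u)=\pm1$. Since $\varphi(u)$ and $\varphi(-u)$ are not antipodal, $|w|>1$. So $W^\perp$ is negative definite. This gives the signature, and it shows that $\rho|_W$ is $P_1$-Anosov. A non-zero invariant subspace of $W$ is not orthogonal to all repelling fixed points in $M$. So it contains an attracting fixed point, hence $M$, hence $W$.
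\end{proof}

\subsection{The proof of Theorem \ref{thm:Hpq}}
Apply the notation of Section~\ref{sec:anosov} to $V=W$. The tangent spaces of $M$ have dimension $p>q'$ as subspaces of $W$, so they are not totally isotropic. Two weight spaces are orthogonal unless their weights add up to zero.

Suppose that $\rho|_W$ is not of lattice type, and take $b\in D$ as in Proposition~\ref{prop:string}. Since $\fg$ is simple and $\chi\ne0$ is dominant, the coefficient of $b$ in $\chi$ is positive. The weights $\chi,\chi-\beta_i$ of $T$ all have this same coefficient. So $T$ is totally isotropic, a contradiction.

Thus $\rho|_W$ is of lattice type, $M=X$, and $T_oM=\Rb v\oplus\fn^-v$. Let $\delta$ be the highest root, so that $\chi=j\delta/2$ for an integer $j\ge1$. The lowest weight of $T_oM$ is $\chi-\delta$. If $j\ge3$, all weights of $T_oM$ are positive, so it is totally isotropic. If $j=1$, then $T_oM$ contains the line of weight $-\chi$, although $T_oM\subset v^\perp$ because $M$ is isotropic. Hence $\chi=\delta$.

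If the root system is reduced, the weight spaces of $W$ are $\Rb v$, $\fn^-v$ and the lowest weight line. So $\dim W=p+1$, which is case (1).

Otherwise $\fg$ is $\mathfrak{su}(s,1)$, $\mathfrak{sp}(s,1)$ or $\mathfrak f_{4(-20)}$, with $s\ge2$, and $s=2$ in the last case. Let $k=2,4,8$ be the dimension of the corresponding division algebra, so that $p=ks$. The proximal module of highest weight $\delta$ is the classical module of traceless matrices over this algebra that are self-adjoint for a Hermitian form of signature $(s,1)$. Its dimension is $s+ks(s+1)/2$. The condition $\dim W<2p$ becomes $k(3-s)>2$. So $s=2$ and $k\in\{4,8\}$, which are cases (2) and (3).

Conversely, let $s=2$ and $k\in\{4,8\}$. The negative of the trace form on this module has signature $(2k,k+2)$. Add a negative definite trivial summand to reach any signature $(2k,q)$ with $k+2\le q<2k$. A cocompact lattice is then $P_1$-Anosov with real analytic limit set $X\cong\mathbb S^{2k-1}$. Lift this simply connected manifold continuously to $\mathbb S^{2k-1}\times\mathbb S^{q-1}$. By transversality and connectedness, the pairing of distinct points has constant sign. If it were positive, the projection to $\mathbb S^{q-1}$ would be injective, which is impossible since $q<2k$. So $X$ is negative, and the lattice is $\Hb^{2k,q-1}$-convex cocompact.\qed

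\appendix

\section{Proof of Lemma \ref{lem:HJ}}\label{app:HJ}

Assume $\psi(y_0)=0$. Choose a small closed coordinate ball $Q$ about $y_0$ such that $Y\cap Q$ is compact and $\psi<0$ on $Y\cap Q\setminus\{y_0\}$. For small $t_0>0$, the classical method of characteristics gives a smooth solution of
\[
\partial_t\psi_t+\Hc(y,d\psi_t)=0,\qquad\psi_0=\psi,
\]
near $Q$ for $|t|\le t_0$. The graph of $d\psi_t$ is the image of the graph of $d\psi$ under the Hamiltonian flow, and the change of $\psi_t$ along a trajectory depends only on the trajectory. Decrease $t_0$ so that $\theta(t)=\max_{Y\cap Q}\psi_t$ is attained only in the interior of $Q$. These properties persist, with the same $Q$ and $t_0$, under $C^2$-small perturbations of $\psi$.

At a maximizer $y_t$ we have $d\psi_t(y_t)\in N^*Y$, so $\partial_t\psi_t(y_t)=0$. The function $\theta$ is Lipschitz, and $s\mapsto\theta(s)-\psi_s(y_t)$ has a minimum at $s=t$. So $\theta'(t)=0$ wherever the derivative exists, and $\theta\equiv0$.

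Fix $t$ and a maximizer $y_t$. The trajectory which reaches $(y_t,d\psi_t(y_t))$ at time $t$ starts at some point $(y',d\psi(y'))$. It suffices to show that $y'=y_0$. If not, take a bump function $\eta$ equal to $1$ near $y'$ and to $0$ near $y_0$. For small $\epsilon>0$, the function $\widetilde\psi=\psi+\epsilon\eta$ still has maximum $0$ on $Y\cap Q$. By the previous paragraph, so does $\widetilde\psi_t$. But the trajectory from $y'$ is unchanged, so $\widetilde\psi_t(y_t)=\psi_t(y_t)+\epsilon=\epsilon$. This is a contradiction.\qed

\section{Proof of Lemma \ref{lem:roots}}\label{app:roots}

The root system may be non-reduced. By (ii), all elements of $S$ have level one. Throughout, $\nu$ denotes a root of height $h+1$ in $\Sigma_\Theta$. We use the following fact twice: if two orthogonal roots $\delta,\delta'$ have a root as their sum or difference, then $|\delta|=|\delta'|$. Indeed, $2|\delta|^2/(|\delta|^2+|\delta'|^2)$ is then an integer.

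\medskip
\noindent\textbf{Step 1:} \emph{If $\beta\in S$, then $2\beta-\nu$ is not a root. In particular $(\nu,\beta^\vee)\le1$.}

Otherwise $2\beta-\nu$ has level one and height less than $h$, so it lies in $S$. By (ii), both $\delta=\nu-\beta$ and $2\delta$ are roots. Since $\beta\pm\delta$ are roots, the roots in the plane spanned by $\beta$ and $\delta$ form a system of type $BC_2$, with $\delta=e_2$ and $\beta=\pm e_1$. Then $2\beta$ is a root, contrary to (i).

\medskip
\noindent\textbf{Step 2:} \emph{No two roots $\beta,\beta'\in S$ of equal length are orthogonal.}

Suppose they are. By (i) and a reflection, $\beta-\beta'$ is not a root. So the roots $\nu-\beta$ and $\nu-\beta'$ have non-positive inner product. With $r=(\nu,\beta^\vee)\le1$ and $r'=(\nu,\beta'^\vee)\le1$, this says
\[
2|\nu|^2\le(r+r')|\beta|^2 .
\]
So $r,r'\in\{0,1\}$. If one of them is $0$, then $|\nu|=|\beta|$ by the fact above, which contradicts the inequality. So $r=r'=1$.

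Reflecting $-\nu$ in $\beta$ and $\beta'$ gives the root $\beta''=\beta+\beta'-\nu$. It lies in $S$ and has the same length as $\nu$. Now $\nu-\beta''$ is a root and $\nu+\beta''$ is not, so $(\nu,\beta''^\vee)=1$ by Step 1. Therefore $|\nu|^2/2=(\nu,\beta'')=|\beta|^2-|\nu|^2$. This gives $(\beta,\nu^\vee)=3/2$, which is not an integer.

\medskip
\noindent\textbf{Step 3:} \emph{If $\beta\in S$ and $c\in\Delta\setminus\{a_1\}$, then $\beta+c$ and $\beta-c$ are not both roots.}

Suppose they are. Then $\beta-c\in S$. By Step 1, $\beta+c$ does not have height $h+1$, so $\beta+c\in S$. If the $c$-string through $\beta$ has three elements, then $(\beta,c)=0$ and $|\beta|=|c|$. In that case the roots $\beta\pm c$ contradict Step 2. If the string has four elements, it lies in a system of type $G_2$. Its two middle elements then belong to $S$ and add up to a root, contrary to (i).

\medskip
\noindent\textbf{Step 4:} \emph{Conclusion.}

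By (R2), each $\beta\in S\setminus\{a_1\}$ equals $\beta'+c$ with $\beta'\in S$ and $c\in\Delta\setminus\{a_1\}$. By Step 3 the $c$-string through $\beta$ is $\{\beta',\beta\}$, so $|\beta|=|\beta'|$. Thus all roots in $S$ have the same length. By (i) and Step 2 their inner products are positive. So two distinct ones make an angle of $\pi/3$ and differ by a root, and in particular they have different heights. Hence $S=\{\beta_1,\dots,\beta_h\}$ with $\beta_i$ of height $i$. The differences $a_i=\beta_i-\beta_{i-1}$ are simple roots, and $a_1,\dots,a_h$ have the Gram matrix of $A_h$.

If a simple root $b\notin\{a_1,\dots,a_h\}$ is adjacent to $a_j$, then $(\beta_j,b)<0$. So $\beta_j+b$ is a root outside $S$, which forces $j=h$. Conversely, by (R2) and (ii) each $\nu$ equals $\beta_h+b$ for a simple root $b\ne a_1$, and $(\beta_h,b)<0$ by Step 3. Since $(\beta_h,a_i)\ge0$ for all $i$, the root $b$ lies outside $\{a_1,\dots,a_h\}$ and is adjacent to $a_h$.\qed

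\end{document}
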